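# Nonlinear Shear Response to All Orders in Hot $\phi^4$ Transport Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We investigate the response of weakly coupled massless $\phi^4$ theory to a constant shear, at arbitrary order in the shear rate and with the full nonlinear binary collision term. In the dilute limit, moments taken along null vectors reduce the Boltzmann equation to a finite recursion. For axisymmetric shear we use this recursion to evaluate the cubic and quartic response exactly. We then prove that the coefficient of order $j$ is asymptotic to $\frac{\Phi}{9}[(j+3)!]^2$, where $\Phi>1$ is the limit of an explicit increasing sequence.

For Bose statistics we prove that the coefficients are bounded by $C^j(j!)^2$ at every fugacity below one, and that the power of the factorial is sharp outside a set of fugacities of zero capacity. We conclude that the series which begins with the shear viscosity and the quadratic shear viscous response diverges, and that its Borel transform diverges as well.

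## I. Introduction

A fluid that is sheared slowly develops a stress which can be expanded in powers of the shear rate. The first coefficient is the shear viscosity. The higher ones describe nonlinear response, and their growth determines whether the expansion can be summed.

At weak coupling these coefficients can be obtained from a Kubo formula or from transport theory. Jeon showed that the two methods give the same viscosity in $\phi^4$ theory once ladder diagrams are resummed [1]. Carrington, Hou and Kobes extended the comparison to quadratic response and obtained an integral equation for the quadratic coefficient [2].

Second order is now well understood. The terms allowed by conformal symmetry [3] and their Kubo formulae [4] are known, and York and Moore have evaluated the coefficients numerically [5]. For Boltzmann statistics the linearized $\phi^4$ collision operator has been diagonalized [6], and second order hydrodynamics has been derived exactly [7]. Exact moment equations for the nonlinear collision term are known for isotropic states [8].

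Less is known at high order. The gradient expansion diverges in relaxation time models [9–12]. It also diverges in linear response when the relaxation time grows with energy [13,14], and this growth produces a cut in the $\phi^4$ stress correlator [15,16]. These results either replace the collision term by a model or linearize it. To our knowledge, the large order behaviour of the nonlinear response has not been determined for a collision term derived from a field theory.

In this paper we carry the transport calculation of [2] to all orders and determine how the coefficients grow. Our starting point is the Boltzmann equation with binary collisions, and we make no further approximation.

The plan of the paper is the following. In section II we define the response coefficients and state the results. In section III we expand the Boltzmann equation and solve the expansion in the dilute limit. In section IV we find the asymptotic form of these coefficients. In section V we treat Bose statistics. Section VI contains our conclusions.

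## II. Nonlinear Viscous Response

We work with $\mathcal L=\frac12(\partial\phi)^2-\frac{\lambda}{4!}\phi^4$ and $\lambda\ll1$. In the local rest frame let $H_{ij}=\partial_iu_j+\partial_ju_i-\frac23\delta_{ij}\,\partial\cdot u$, and let $H^{T2}$ be the traceless part of $H^2$. For constant shear the viscous stress is

$$
\pi_{ij}=-\eta^{(1)}H_{ij}+\eta^{(2)}H^{T2}_{ij}+\eta^{(3)}({\rm tr}H^2)H_{ij}+\cdots \tag{2.1}
$$

To produce such a shear we place a homogeneous gas at rest in the metric

$$
ds^2=dt^2-\sum_i e^{-2h\hat h_it}(dx^i)^2,\qquad \hat h=(-\tfrac12+\Delta,\,-\tfrac12-\Delta,\,1),\quad|\Delta|\le\tfrac12 . \tag{2.2}
$$

There is no expansion or vorticity, and $H=-2h\,{\rm diag}\,\hat h$. Every shear tensor has this form after a rotation. The curvature is of order $h^2$, and we count its effects as part of the response.

With $\epsilon$ the energy density, we define

$$
\mathcal A=\frac1\epsilon\sum_i\hat h_i\pi_{ii},\qquad\text{so that}\qquad\dot\epsilon=h\mathcal A\,\epsilon . \tag{2.3}
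$$

For axisymmetric shear, $\Delta=0$, this is the pressure anisotropy $(P_L-P_T)/\epsilon$.

Binary collisions conserve particle number, so viscous heating lowers the fugacity $z$. We therefore keep $z<1$ as a variable and write

$$
\mathcal A=\sum_{j\ge1}\mathcal A_j(z,\Delta)\,\xi^j,\qquad \xi=\frac{128\pi^3h}{\lambda^2zT}. \tag{2.4}
$$

The dilute limit is $z\to0$ at fixed $\xi$. We will prove three results.

**(a)** The $\mathcal A_j(0,0)$ are rational numbers given by the finite recursion (3.13), (3.14). As $j\to\infty$,

$$
\mathcal A_j(0,0)=\frac{\Phi}{9}\,\big[(j+3)!\big]^2\,\big(1+o(1)\big), \tag{2.5}
$$

where $\Phi$ is the finite limit of the increasing sequence (4.2).

**(b)** For each $z_0<1$ there is a constant $C$ such that

$$
|\mathcal A_j(z,\Delta)|\le C^j(j!)^2\qquad\text{for }0\le z\le z_0,\ |\Delta|\le\tfrac12 . \tag{2.6}
$$

**(c)** For $\Delta=0$ and all $z\in(0,1)$ outside a set of zero logarithmic capacity,

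$$
\limsup_{j\to\infty}\big(|\mathcal A_j(z,\Delta)|/(j!)^2\big)^{1/j}>0 . \tag{2.7}
$$

For each such $z$, and for $z=0$, (2.7) holds for all $\Delta$ outside a set of zero capacity. Sets of zero capacity have zero length, and indeed zero Hausdorff dimension.

## III. Response Coefficients from Transport Theory

### A. Expansion of the Boltzmann Equation

We write the distribution function as $f=zF$ and define $\int_k=\int d^3k/(4\pi k)$, with momenta in units of $T$. The Boltzmann equation is

$$
p\,(\partial_t+hD)f=\frac{\lambda^2z^2T}{128\pi^3}\,\mathcal C_z[F],\qquad D=\sum_i\hat h_ip_i\frac{\partial}{\partial p_i}, \tag{3.1}
$$

where $\partial_t$ is taken at fixed physical momentum and

$$
\mathcal C_z[F]=\int_k\big\langle F_{p'}F_{k'}(1+zF_p+zF_k)-F_pF_k(1+zF_{p'}+zF_{k'})\big\rangle . \tag{3.2}
$$

The brackets denote the uniform average over scattering directions in the centre of mass frame.

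We expand $F=\sum_j\xi^jF_j$ with $F_0=1/(e^p-z)$. The temperature and fugacity are fixed by the Landau conditions

$$
\int_p p\,F_j=\int_p p\,p^\mu F_j=0,\qquad j\ge1 . \tag{3.3}
$$

The particle density is proportional to $T^3{\rm Li}_3(z)$ and is constant. The energy density is proportional to $T^4{\rm Li}_4(z)$ and obeys (2.3). Eliminating $\dot T$ and $\dot z$, we obtain

$$
\mathcal C_z[F]=\xi\,p\,(D+\mathcal A\,\mathcal E)F, \tag{3.4}
$$

$$
\mathcal E=\frac{-p\partial_p-\xi\partial_\xi-\zeta\,(1-\xi\partial_\xi+z\partial_z)}{4-\zeta\,{\rm Li}_3/{\rm Li}_4},\qquad\zeta=\frac{3\,{\rm Li}_3}{{\rm Li}_2}. \tag{3.5}
$$

The denominator is at least one, since ${\rm Li}_3^2\le{\rm Li}_2{\rm Li}_4$. By construction and by parity, the right side of (3.4) is orthogonal to $1$ and $p^\mu$ at each order. In section V we show, independently of section IV, that the $F_j$ exist, are unique and decay exponentially.

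### B. The Dilute Limit

From here to the end of section IV we set $z=\Delta=0$. Then $\mathcal E=2\xi\partial_\xi-3-p\partial_p$.

#### 1. Moments Along Null Vectors

For a unit vector $\hat n$, let $v$ be the null vector with $v\cdot p=\frac12(p+\hat n\cdot\vec p\,)$. We define

$$
R_N(\hat n)=\frac1{N!}\int_p(v\cdot p)^NF=\sum_{\ell\le N}r_{N\ell}P_\ell(\hat n_3). \tag{3.6}
$$

Only even $\ell$ occur. Put $m_{N\ell}=\int_pp^NP_\ell(p_3/p)F$. The Legendre expansion of $(1+x)^N$ gives

$$
r_{N\ell}=\frac{(2\ell+1)\,b_{N\ell}}{(N+1)!}\,m_{N\ell},\qquad b_{N\ell}=\prod_{i=1}^{\ell}\frac{N+1-i}{N+1+i}. \tag{3.7}
$$

In equilibrium $R_N=1$. Equation (3.3) gives $R_1=1$ and $r_{20}=1$, and we have $\mathcal A=m_{22}/6=2r_{22}$.

Because $v$ is null, $v\cdot p'$ is uniformly distributed between $0$ and $v\cdot(p+k)$. This is immediate in the centre of mass frame. Exchanging initial and final momenta in the gain term, we obtain

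$$
\frac1{N!}\int_p(v\cdot p)^N\,\mathcal C_0[F]=\frac1{N+1}\sum_{k=0}^NR_kR_{N-k}-R_0R_N . \tag{3.8}
$$

This is a relativistic counterpart of the identities of Bobylev and of Krook and Wu for Maxwell molecules [17]. Its linearization reproduces the eigenvalues found in [6].

For the streaming term we write $P_2P_\ell=a^+P_{\ell+2}+a^0P_\ell+a^-P_{\ell-2}$. With $\mu=\ell+\frac12$,

$$
a^\pm=\frac38\,\frac{(\mu\pm\frac12)(\mu\pm\frac32)}{\mu(\mu\pm1)},\qquad a^0=1-a^+-a^- .
$$

Using $2\nabla P_2\cdot\nabla P_\ell=\nabla^2(P_2P_\ell)-P_2\nabla^2P_\ell-P_\ell\nabla^2P_2$ on the unit sphere, we find

$$
pD\,(p^NP_\ell)=p^{N+1}\big[(N-\ell)a^+P_{\ell+2}+(N+\tfrac32)a^0P_\ell+(N+\ell+1)a^-P_{\ell-2}\big]. \tag{3.9}
$$

We take moments of (3.4) and integrate by parts. The result is

$$
R_0R_N-\frac1{N+1}\sum_{k=0}^NR_kR_{N-k}=\xi\big[\mathcal V-\mathcal A\,(N+2\xi\partial_\xi)\,\mathcal T\big]R_{N+1}. \tag{3.10}
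$$

The operators $\mathcal V$ and $\mathcal T$ map rank $N+1$ to rank $N$. They represent the action of $pD$ and of $p$ on test functions. With $\nu=N+\frac32$ and $[x]_3=x(x-1)(x-2)$, equations (3.7) and (3.9) give

$$
\begin{aligned}
(N+1)\mathcal VP_\ell&=a^+[\nu-\mu]_3P_{\ell+2}+a^0\nu(\nu^2-\mu^2)P_\ell+a^-[\nu+\mu]_3P_{\ell-2},\\
(N+1)\mathcal TP_\ell&=(\nu^2-\mu^2)P_\ell .
\end{aligned}\tag{3.11}
$$

All of these coefficients are nonnegative.

#### 2. The Equation of Order $j$

Write $R_N=\sum_j\xi^jR_N^{(j)}$ and $R_0^{(j)}=\rho_j$. For a sequence $y_N$ with $N\ge2$, define

$$
(\mathcal Ky)_N=y_N-\frac2{N+1}\sum_{k=2}^Ny_k .
$$

At order $j\ge1$, equation (3.10) reads

$$
(\mathcal KR^{(j)})_N=s_N^{(j)}-\frac{N-1}{N+1}\rho_j , \tag{3.12}
$$

where

$$
\begin{aligned}
s_N^{(j)}={}&\mathcal VR_{N+1}^{(j-1)}-\sum_{i=1}^{j-1}\mathcal A_i\,\big(N+2(j-1-i)\big)\,\mathcal TR_{N+1}^{(j-1-i)}\\
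&+\frac1{N+1}\sum_{i=1}^{j-1}\Big[\sum_{k=2}^{N-2}R_k^{(i)}R_{N-k}^{(j-i)}-(N-1)\rho_iR_N^{(j-i)}\Big].
\end{aligned}\tag{3.13}
$$

We call the four terms streaming, heating, gain and loss.

The substitution $\sum_{k=2}^Ny_k=N(N+1)T_N$ turns $\mathcal Ky=s$ into $N(N-1)(T_N-T_{N-1})=s_N$. We therefore obtain

$$
R_N^{(j)}=s_N^{(j)}+2N\sum_{k=2}^N\frac{s_k^{(j)}}{k(k-1)}-(N-1)\rho_j,\qquad\rho_j=3\,s_2^{(j)}\big|_{\ell=0}. \tag{3.14}
$$

The value of $\rho_j$ follows from $r_{20}=1$. Each coefficient is thus obtained in finitely many rational operations. Note that $\mathcal K^{-1}$ preserves positivity, and that $R_N^{(j)}$ contains only $\ell\le2j$.

#### 3. The First Four Orders

At first order $\rho_1=0$ and $R_N^{(1)}=3N(N-1)P_2$. The next orders give

$$
\begin{aligned}
&\rho_2=144,\quad R_2^{(2)}=108P_2,\quad R_3^{(2)}=252+432P_2,\\
&R_4^{(2)}=\tfrac{4452}5+\tfrac{7824}7P_2+\tfrac{2376}{35}P_4,\\
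&\rho_3=5184,\quad R_2^{(3)}=-1944P_2,\quad R_3^{(3)}=11808+5976P_2,\\
&R_2^{(4)}=-219888P_2 ,
\end{aligned}
$$

and hence

$$
\mathcal A=12\,\xi+216\,\xi^2-3888\,\xi^3-439776\,\xi^4+\cdots \tag{3.15}
$$

By the Cayley–Hamilton theorem, (2.1) lists all tensor structures through third order. With $\tau=\eta^{(1)}/(\epsilon+P)=3\xi/h$ we have

$$
\eta^{(1)}=\frac{1536\pi T^3}{\lambda^2},\qquad\eta^{(2)}=6\,\tau\,\eta^{(1)},\qquad\eta^{(3)}=6\,\tau^2\eta^{(1)} . \tag{3.16}
$$

The first two orders are not new [6,7]. For Bose statistics at $z=1$, the factor 6 in $\eta^{(2)}$ is replaced by 6.13 [5]. The negative signs in (3.15) show that positivity of $\mathcal V$ is not enough to exclude cancellations at high order.

## IV. Large Orders in the Dilute Limit

Throughout this section $n=N+j$, and $(x)_j=x(x+1)\cdots(x+j-1)$. The letters $C$ and $c$ denote positive constants independent of $N$ and $j$. We write $A\asymp B$ for $cB\le A\le CB$.

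### A. High Moments at Fixed Order

At fixed $j$ the values of $\ell$ are bounded, so $\mathcal V=N^2P_2+O(N)$ and $\mathcal T=O(N)$. We show by induction that

$$
R_N^{(j)}=(2j+1)\,\Phi_j\,N^{2j}(P_2)^j+O(N^{2j-1}). \tag{4.1}
$$

The case $j=1$ was found above. For $j\ge2$ the heating and loss terms are of lower order in $N$, and the sum over $k$ in the gain term becomes a beta integral. Equation (3.14) multiplies a source $N^{2j}$ by $(2j+1)/(2j-1)$ at leading order. This gives (4.1), with $\Phi_1=1$ and

$$
\Phi_j=\Phi_{j-1}+\sum_{i=1}^{j-1}\frac{(2i+1)!\,(2j-2i+1)!}{(2j-1)\,(2j+1)!}\,\Phi_i\Phi_{j-i}. \tag{4.2}
$$

The sequence begins $1,\ \frac{11}{10},\ \frac{407}{350}$ and is increasing.

### B. Norms

For $R=\sum_{\ell\le N}r_\ell P_\ell$ and $\kappa=\frac13$ or $1$, we define

$$
\|R\|_N=\sum_\ell b_{N\ell}^{-\kappa}|r_\ell|,\qquad w_N[R]=\sum_\ell b_{N\ell}^{-1/3}\,r_\ell .
$$

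The choice $\kappa=\frac13$ will give the sharp power of $j$, and $\kappa=1$ will control large $\ell$. With $Y=\ell(\ell+1)/(N+1)$ we have

$$
b_{N\ell}\le e^{-Y},\qquad\frac{b_{N\ell}}{b_{N+1,\ell}}=\frac{\nu^2-\mu^2}{\nu^2-\frac14}=1-\frac{\ell(\ell+1)}{(N+1)(N+2)} . \tag{4.3}
$$

It follows that $\|R\|_N\le\|R\|_k$ for $k\le N$, and that $\|\mathcal TR\|_N\le(N+2)\|R\|_{N+1}$.

#### 1. Products

The product $P_\ell P_{\ell'}$ is a convex combination of the $P_L$ with $L\le\ell+\ell'$. Also, $-\ln b_{k\ell}$ is a sum of values of the increasing function $\ln\frac{1+u}{1-u}$ at the points $u=i/(k+1)$, $1\le i\le\ell$.

Merge these points with the corresponding points for $b_{N-k,\ell'}$. At most $u(N+2)$ of them are less than or equal to $u$, so the $m$th smallest is at least $m/(N+2)$. Therefore $b_{N+1,L}\ge b_{k\ell}\,b_{N-k,\ell'}$.

Equation (4.3) gives $b_{NL}\ge b_{N+1,L}/(L+1)$. If the degrees of $R$ and $R'$ add up to at most $2j$, we obtain

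$$
\|RR'\|_N\le(2j+1)^\kappa\,\|R\|_k\|R'\|_{N-k}. \tag{4.4}
$$

#### 2. Streaming

Let $S=\|\mathcal VP_\ell\|_N/\|P_\ell\|_{N+1}$. From (3.7) and (3.11),

$$
\begin{aligned}
\frac{(N+1)S}{(\nu^2-\frac14)^{\kappa}}={}&a^+(\nu+\mu+1)^\kappa[\nu-\mu]_3^{1-\kappa}+a^0\nu(\nu^2-\mu^2)^{1-\kappa}\\
&+a^-(\nu-\mu+1)^\kappa[\nu+\mu]_3^{1-\kappa},
\end{aligned}
$$

where terms that vanish in (3.11) are omitted. We will use the identity $a^+(1+\mu)+a^-(1-\mu)=\frac32$. For $\kappa=1$ it gives $S\le(N+2)(N+3)$.

For $\kappa=\frac13$ put $x=\mu/\nu$ and $\psi(u)=(1-u)^2(1+u)^{1/3}$. When $x\le\frac12$ and $N$ is large,

$$
\frac{(N+1)S}{\nu^3}=a^+\psi(\nu^{-1}+x)+a^0(1-x^2)^{2/3}+a^-\psi(\nu^{-1}-x)+O(\nu^{-2}).
$$

The linear part $-\frac53u$ of $\psi$ contributes exactly $-5/(2\nu)$, by the same identity. In the remainder we use $a^\pm=\frac38\pm\frac3{8\mu}+O(\mu^{-2})$. The right side becomes

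$$
\Sigma(x)-\frac5{2\nu}+O\Big(\frac1{\nu^2}+\frac{x^2}\nu\Big),\qquad\Sigma(x)=\tfrac38\big[\psi(x)+\psi(-x)\big]+\tfrac14(1-x^2)^{2/3}.
$$

The terms of order $x^2$ cancel in $\Sigma$. All Taylor coefficients of $\psi(-x)$ beyond the second are negative, as are those of $(1-x^2)^{2/3}$ beyond the constant. Hence

$$
1-Cx^4\le\Sigma(x)\le1-x^4/36\qquad\text{on }[0,1].
$$

The error $O(x^2/\nu)$ is at most $x^4/36+C/\nu^2$. For $x\ge\frac12$, the difference $S/N^2-\Sigma(x)$ tends to zero uniformly, and $\Sigma$ stays below one by a fixed amount. We have shown that

$$
\|\mathcal VR\|_N\le(N^2+\alpha N+C)\|R\|_{N+1},\qquad(\kappa,\alpha)=(\tfrac13,1)\ \text{or}\ (1,5), \tag{4.5}
$$

$$
w_N[\mathcal VP_\ell]=\big(N^2+N+O(1+Y^2)\big)\,w_{N+1}[P_\ell]. \tag{4.6}
$$

### C. Comparison Sequences

Next we construct approximate solutions of the scalar recursion suggested by (4.5). Fix $\alpha>0$, $c_0\ge0$ and $0\le\delta<1$. Put $\gamma_N=N^2+\alpha N+c_0$ and $G_N=\prod_{i=2}^{N-1}\gamma_i$. We define $U_1^j=0$ and, for $N\ge2$,

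$$
U_N^j=\frac{G_n\,n^{3-\delta}}{G_N\,N(N-1)},\qquad W_N^j=U_N^j-U_{N-1}^j,\qquad\sigma_N^j=\frac{N-1}{N+1}U_N^j-U_{N-1}^j .
$$

Then $\mathcal KW^j=\sigma^j$. For $N\ge3$,

$$
U_{N-1}^j/U_N^j=(N/n)^2\big(1+O(1/N)\big). \tag{4.7}
$$

Considering $N\le j$ and $N\ge j$ separately, we find a $j_0$ such that for $j\ge j_0$

$$
\sigma_N^j\asymp W_N^j\asymp\frac jn\,U_N^j\asymp n^{-\delta}\varpi_N^j,\qquad\varpi_N^j=(j+1)\big[(N+d)_j\big]^2, \tag{4.8}
$$

where $d=1+\alpha/2$.

The definitions give $\gamma_NU_{N+1}^{j-1}=\frac{N-1}{N+1}U_N^j$ exactly. For $N\ge3$ they give $\gamma_NU_N^{j-1}=U_{N-1}^j\big(1+O(N^{-2})\big)$. Thus $\gamma_NW_{N+1}^{j-1}-\sigma_N^j=O(U_N^j/n^2)$, which also holds for $N=2$. Therefore

$$
\gamma_NW_{N+1}^{j-1}=\sigma_N^j\big(1+O(j^{-2})\big). \tag{4.9}
$$

Finally, $(N+d)_j/(2+d)_j\ge cjN$ for $N\ge3$ and $j\ge2$, so

$$
W_2^j\le C\,W_N^j/(jN)^2\qquad(N\ge3,\ \delta=0). \tag{4.10}
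$$

### D. The Upper Bound

Take $\delta=0$, and choose $c_0$ so that the factor in (4.5) is at most $\gamma_N-1$. For $j\ge j_0$, let $Q_j\ge1$ be the least constant such that

$$
\|R_N^{(i)}\|_N\le Q_jW_N^i,\qquad|\rho_i|\le Q_jW_2^i\qquad\text{for all }N\ge2,\ j_0\le i\le j .
$$

It is finite by (4.1). We set $Q_i=Q_{j_0}$ for $i<j_0$. At every order we then have $\|R_N^{(i)}\|_N\le CQ_i\varpi_N^i$ and $|\rho_i|+|\mathcal A_i|\le CQ_i\varpi_2^i$.

We estimate the terms of (3.13), writing $m=\min(i,j-i)$.

*Gain.* Vandermonde's identity gives $\binom jm(k)_m(N-k+d)_{j-m}\le(N+d)_j$. Since $(k+d)_m\le Cm^d(k)_m$,

$$
\varpi_k^i\,\varpi_{N-k}^{j-i}\le Cm^C\binom jm^{-2}\varpi_N^j .
$$

*Loss.* The ratio $\varpi_2^i\varpi_N^{j-i}/\varpi_N^j$ is largest at $N=2$. There it is also at most $Cm^C\binom jm^{-2}$, because $(2+d)_j/(2+d)_{j-m}\ge j!/(j-m)!$.

*Heating.* With $j'=j-1-i$ we have $(N+2j')(N+2)\varpi_{N+1}^{j'}\le C(j-i)\varpi_N^{j-i}$. For $i\ge2$ the loss estimate therefore applies with an extra factor $j-i$. For $i=1$ we use $\mathcal A_1=12$ and $\varpi_{N+1}^{j-2}\le C\varpi_N^j/(nN)^2$.

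Collecting these estimates and using (4.4), we obtain

$$
\big\|s_N^{(j)}-\mathcal VR_{N+1}^{(j-1)}\big\|_N\le C\sigma_N^j\Big[\frac{Q_{j-1}}{nN}+\sum_{1\le m\le j/2}\Theta_{jm}Q_mQ_{j-m}\Big], \tag{4.11}
$$

where $\Theta_{j1}=j^{\kappa-2}$ and $\Theta_{jm}=m^Cj\binom jm^{-2}$ for $m\ge2$.

By (4.9), the streaming term is at most $(1-1/\gamma_N)(1+Cj^{-2})Q_{j-1}\sigma_N^j$. The margin $1/\gamma_N$ absorbs the first term in (4.11), because $C/(nN)\le1/\gamma_N+C'/j^2$.

We now apply (3.14), the positivity of $\mathcal K^{-1}$ and $\mathcal KW=\sigma$. For $N=2$ the term in $\rho_j$ only removes the $\ell=0$ component. For $N\ge3$ it has relative size $O(j^{-2})$, by (4.10). Thus

$$
Q_j\le(1+Cj^{-2})Q_{j-1}+C\sum_{1\le m\le j/2}\Theta_{jm}Q_mQ_{j-m}. \tag{4.12}
$$

Since the $\Theta_{jm}$ are bounded, comparison with the Catalan recursion shows that $B=\limsup Q_j^{1/j}$ is finite. Choose $\delta_0>0$ small. Using $\binom jm\ge(j/m)^m$, the terms with $m\le\delta_0j$ sum to at most $Cj^{\kappa-2}Q_{j-1}$. In the other terms $\binom jm\ge2^{\delta_0j}$. Hence, for some $c>0$,

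$$
Q_j\le(1+Cj^{\kappa-2})Q_{j-1}+C(Be^{-c})^j .
$$

This forces $B\le\max(1,Be^{-c})$, so $B=1$ and the last term is summable. It follows that $Q_j$ is bounded for $\kappa=\frac13$, and grows at most like a power of $j$ for $\kappa=1$.

From now on $W$, $U$, $\sigma$ and $\gamma$ refer to $\alpha=1$, $\delta=0$, and norms refer to $\kappa=\frac13$. The weights $\varpi$ for $\alpha=5$ and $\alpha=1$ differ by a factor of at most $Cj^4$. We have therefore shown that

$$
\|R_N^{(j)}\|_N\le CW_N^j,\qquad\sum_\ell b_{N\ell}^{-1}\big|r_{N\ell}^{(j)}\big|\le Cj^CW_N^j . \tag{4.13}
$$

Splitting the sum over $\ell$ at $Y=C\ln j$ and using (4.3), we also obtain

$$
\sum_\ell b_{N\ell}^{-1/3}(1+Y^2)\big|r_{N\ell}^{(j)}\big|\le C\ln^2\!j\;W_N^j . \tag{4.14}
$$

At fixed $j$ we have $W_N^j=(2j+1)N^{2j}\big(1+O(1/N)\big)$. Comparing (4.1) with (4.13), we see that the $\Phi_j$ are bounded. Their limit $\Phi$ is therefore finite.

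### E. The Asymptotic Form

#### 1. High Moments

We apply $w_N$ to (3.12) and write $y_N^j=w_N[R_N^{(j)}]$. In the sum over $k$ we must replace $w_N$ by $w_k$. By (4.3), the weights differ by a relative amount at most

$$
\frac{\ell(\ell+1)}{k+1}\,\frac{N-k}{N+1}.
$$

Equations (4.7) and (4.8) give

$$
\sum_{k=2}^N(N-k)W_k^j=\sum_{k<N}U_k^j\le C\,\frac nj\,U_{N-1}^j\le C\,\frac{N^2}{j^2}\,W_N^j .
$$

By (4.14), the replacement therefore costs at most $Cj^{-2}\ln^2\!j\,W_N^j$. We treat the streaming term with (4.6) and (4.14), the term in $\rho_j$ with (4.10), and the remaining terms with (4.11). The result is

$$
\big|(\mathcal Ky^j)_N-\gamma_Ny_{N+1}^{j-1}\big|\le C\sigma_N^j\big(j^{-5/3}+N^{-2}\ln^2\!j\big). \tag{4.15}
$$

To absorb the last error we introduce a second comparison sequence, marked by a tilde, with $\alpha=\frac32$, $\delta=\frac14$ and the same $c_0$. It satisfies

$$
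\tilde\sigma_N^j/\sigma_N^j\asymp\tilde W_N^j/W_N^j\asymp n^{1/4}N^{-1/2},\qquad\gamma_N/\tilde\gamma_N\le1-c/N .
$$

Fix a large $J$. We claim that for $j\ge J$

$$
|y_N^j-\Phi_JW_N^j|\le E_jW_N^j+\tilde E_j\tilde W_N^j . \tag{4.16}
$$

By (4.1), this holds at $j=J$ with $E_J=0$ and any sufficiently large $\tilde E_J$. For the inductive step we insert (4.16) in (4.15) and use (4.9) for both sequences. The margin $c\tilde E_{j-1}\tilde\sigma_N^j/N$ exceeds $C\sigma_N^jN^{-2}\ln^2\!j$ once $\tilde E_J$ is large enough. Applying $\mathcal K^{-1}$, we obtain (4.16) with

$$
E_j=(1+Cj^{-2})E_{j-1}+Cj^{-5/3},\qquad\tilde E_j=(1+Cj^{-2})\tilde E_{j-1}.
$$

Thus $E_j\le CJ^{-2/3}$ with $C$ independent of $J$, and $\tilde E_j$ is bounded in $j$. Since $J$ is arbitrary,

$$
y_N^j/W_N^j\to\Phi\qquad\text{when }j\to\infty\text{ and }N^2/n\to\infty . \tag{4.17}
$$

#### 2. Descent to the Stress Tensor

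We fix a large $n$ and put $M=\lfloor n^{2/3}\rfloor$. Consider $N<M$ and $j=n-N$. The terms with $k<N$ in (3.14) have total norm at most $CU_{N-1}^j/N\le CNn^{-2}W_N^j$. Together with (4.10) and (4.11), this gives

$$
R_N^{(j)}=\frac{N+1}{N-1}\,\mathcal VR_{N+1}^{(j-1)}+W_N^j\;O\Big(\frac N{n^2}+\frac1{nN}+n^{-5/3}\Big).
$$

For $N=2$ we use this equation only for the component $\ell=2$, where $\rho_j$ does not appear.

An error at rank $N$ is amplified on its way to rank 2 by at most $\prod_{i=2}^{N-1}\frac{i+1}{i-1}\gamma_i=U_2^{n-2}/U_N^{n-N}$. The errors therefore add up to $O(n^{-2/3})\,U_2^{n-2}$.

To evaluate the main term, we define

$$
\Psi_N=\frac{(pD)^{N-2}(p^2P_2)}{(N-1)!\,p^N}=\sum_\ell\Psi_{N\ell}P_\ell .
$$

Since $\mathcal V$ represents $pD$, we have

$$
m_{22}^{(n-2)}=\frac{M(M-1)}2\,(M-1)!\sum_\ell\Psi_{M\ell}\,m_{M\ell}^{(n-M)}+o\big(U_2^{n-2}\big). \tag{4.18}
$$

#### 3. The Angular Factor

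We expand $\Psi_N$ in powers $\chi^q$ of $\chi=p_3/p$, starting from $\Psi_2=\frac32\chi^2-\frac12$. The step from $N$ to $N+1$ is

$$
\chi^q\ \longrightarrow\ \frac{3q-N}{2N}\,\chi^q+\frac{3(N-q)}{2N}\,\chi^{q+2}.
$$

The two weights add up to one. In the region $3q\ge N$ they are probabilities, and a path that enters this region never leaves it.

Outside the region their moduli are at most $\frac12$ and $\frac32$. A path that is still outside at rank $N$ has made fewer than $N/6$ jumps. Weighting each jump by $1/15$, we bound the total absolute weight of such paths by

$$
C\,15^{N/6}\big(\tfrac12+\tfrac1{10}\big)^N\le C\,(0.95)^N .
$$

Inside the region, each step multiplies $q-\frac34N$ by $1-3/N$ and adds a bounded increment of conditional mean zero. We apply Azuma's inequality [18] to the paths that enter before rank $\sqrt N$, and the last bound to the others. The coefficients of $\Psi_N$ then have three properties:

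- Their sum is one.
- The sum of their moduli is bounded.
- Those with $|q-\frac34N|>N^{2/3}$ have total modulus $O(e^{-cN^{1/3}})$.

For even $\ell\le q$, the coefficient of $P_\ell$ in $\chi^q$ is

$$
\frac{2\ell+1}{q+1}\prod_{i=1}^{\ell/2}\frac{q-2i+2}{q+2i+1}.
$$

The product is at most $\exp[-\ell(\ell+1)/(2q+3)]$. For $\ell\le q/2$ it equals this exponential times $e^{O(\ell^4/q^3)}$. Similarly $b_{N\ell}=e^{-Y+O(\ell^4/N^3)}$. Hence, uniformly for even $\ell$ with $Y\le N^{1/6}$,

$$
\Psi_{N\ell}=(2\ell+1)\,\frac4{3N}\,b_{N\ell}^{2/3}\,\big(1+o(1)\big). \tag{4.19}
$$

For larger $Y$ both sides are $O\big((2\ell+1)e^{-Y/3}\big)$. At $N=M$ these values of $\ell$ are negligible, by the second bound in (4.13).

Using (3.7), (4.17) and (4.19), the sum in (4.18) is asymptotic to $\frac4{3M}(M+1)!\,\Phi\,W_M^{n-M}$. Moreover,

$$
W_M^{n-M}\sim U_M^{n-M}\sim\frac{(n-1)!\,n!}{(M-1)!\,M!}\,\frac{n^3}{M(M-1)} .
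$$

The dependence on $M$ cancels, and we obtain

$$
\mathcal A_{n-2}=\tfrac16\,m_{22}^{(n-2)}\sim\frac\Phi9\,n^3\,(n-1)!\,n!\sim\frac\Phi9\,\big[(n+1)!\big]^2 .
$$

The error in (4.18) is of smaller order, since $U_2^{n-2}\asymp n^2(n!)^2$. Thus we have proved (2.5).

## V. Large Orders with Bose Statistics

For $z>0$ the moment equations no longer close. We first bound the coefficients for complex $z$, and then use analyticity to transfer the growth from $z=0$.

### A. The Linearized Collision Operator

Let $X_\beta$ be the space of continuous functions of $\vec p$ for which $\sup e^{\beta p}|F|$ is finite. We take $0.6\le\beta\le0.9$ and $0\le z\le z_0$. Since $p'+k'=p+k$, the quadratic and cubic forms in (3.2) are uniformly bounded on $X_\beta$.

Following Grad [19], we write minus the linearization at $F_0$ as $L=\Gamma(p)-K$. Detailed balance gives

$$
\Gamma(p)=\frac{1}{1+zF_0(p)}\int_kF_0(k)\big\langle(1+zF_0(p'))(1+zF_0(k'))\big\rangle\ \ge\ 1-z .
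$$

The operator $K$ has two parts. The first acts on $F_k$, and has a continuous kernel bounded by $Ce^{-p}$. The second has the form $\int_k\langle F_{p'}\mathcal G\rangle$, where $\mathcal G$ depends only on the energies and $|\mathcal G|\le Ce^{-k'}$.

The energy $k'$ is uniform on a subinterval of $[0,p+k]$ with the same midpoint. Convexity then gives $\langle e^{-(1-\beta)k'}\rangle\le C/(1+p)$, and so

$$
|KF(\vec p\,)|\le\frac{Ce^{-\beta p}}{1+p}\,\|F\|_{X_\beta}. \tag{5.1}
$$

Integrating over the energy-momentum delta function, we can write the second part as

$$
\int_{p'}\frac{F_{p'}}{|\vec p-\vec p\,'|}\int_{k_0}^\infty dk\;\mathcal G,\qquad k_0=\tfrac12\big(|\vec p-\vec p\,'|+p'-p\big).
$$

The singularities of this kernel are uniformly integrable. Hence $K$ maps bounded sets to locally equicontinuous sets. By (5.1) and the Arzelà–Ascoli theorem, $K$ is compact, and $L$ is Fredholm with index zero.

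Suppose $LF=0$, and write $F=F_0(1+zF_0)\varphi$. For $\beta>\frac12$ the usual symmetrization of $\int_p\varphi\,LF$ converges absolutely, and shows that $\varphi$ is a collision invariant. It is therefore a zero mode of the linearized operator for Boltzmann statistics in $L^2(e^{-p}d^3p/p)$. These zero modes are spanned by $1$ and $p^\mu$ [6]. The range of $L$ is then exactly the subspace orthogonal to these five functions.

Let $e_A$ be the five functions $e^{-p}$ and $p^\mu e^{-p}$. It follows that the problem

$$
LF+\sum_Ac_Ae_A=\mathcal S,\qquad\int_pp\,F\ \text{ and }\int_pp\,p^\mu F\ \text{ prescribed}, \tag{5.2}
$$

has a unique solution $(F,c_A)$. The $c_A$ vanish when $\mathcal S$ is orthogonal to $1$ and $p^\mu$.

The solution operator is bounded uniformly in $z$, by continuity. It is also bounded uniformly in $\beta$. To see this, use (5.1) to absorb $KF$ at large $p$, and the bound in $X_{0.6}$ at the remaining values of $p$.

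### B. The Upper Bound

The momentum derivatives in (3.4) generate symmetries of the collision term. Indeed $pD=\sum_i\hat h_ip_iB_i$, where $B_i=p\,\partial/\partial p_i$ generates a boost, and $p\partial_p$ generates a dilation.

Let $g$ be a Lorentz transformation combined with a dilation by a factor $|g|$. Then $\mathcal C_z[F\circ g]=|g|^{-2}\mathcal C_z[F]\circ g$. The function $\mathcal F(g)=F\circ g$ therefore obeys

$$
|g|^2\,\mathcal C_z[\mathcal F]=\xi\Big[\sum_i\hat h_i\,(gp)_i\,B_i+(gp)^0\mathcal A\,\mathcal E\Big]\mathcal F. \tag{5.3}
$$

Here $B_i$ and $p\partial_p$ act as invariant vector fields on the variable $g$.

We now let $(g,z,\Delta)$ vary in a small complex neighbourhood of $\{1\}\times[0,z_0]\times[-\frac12,\frac12]$. The function $\mathcal F_0=1/(e^{(gp)^0}-z)$ is holomorphic there, with values in $X_{0.9}$. The analogue of (5.2), linearized at $\mathcal F_0$ and with the matching weights evaluated at $gp$, is a small perturbation of (5.2). It has a holomorphic, uniformly bounded solution operator.

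We define $\mathcal F_j$ recursively by applying this operator to (5.3), and we evaluate $\mathcal A_j$ from $F_j=\mathcal F_j(1)$. For real parameters, covariance and uniqueness show inductively that $c_A=0$ and $\mathcal F_j(g)=F_j\circ g$. This constructs the expansion of section III A.

To estimate it we use Nagumo's method [20]. For $0\le\theta<1$, let $|\cdot|_\theta$ be the supremum of the $X_{0.7+0.1\theta}$ norm over the neighbourhood of radius $r_0(1+\theta)$, with $r_0$ small. In passing from $\theta'$ to $\theta<\theta'$, a derivative in $g$ or $z$ costs a factor $C/(\theta'-\theta)$. Multiplication by a component of $gp$ costs the same. Put

$$
M_j=\sup_\theta\,(1-\theta)^{2j}|\mathcal F_j|_\theta ,
$$

and at order $j$ choose $\theta'=\theta+(1-\theta)/(2j)$. The operator $\xi\partial_\xi$ contributes at most a factor $j$. We obtain

$$
M_j\le Cj^2\sum_{i=0}^{j-1}M_iM_{j-1-i}+C\!\!\sum_{\substack{i_1+i_2+i_3=j\\ i_1,i_2,i_3<j}}\!\!M_{i_1}M_{i_2}M_{i_3}.
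$$

Since $j\,i!\,(j-1-i)!\le j!$ and $i_1!\,i_2!\,i_3!\le j!$, the series $\sum_{j\ge1}M_j\xi^j/(j!)^2$ is majorized by the solution $b(\xi)$ of

$$
b=C\xi(M_0+b)^2+C(3M_0b^2+b^3),\qquad b(0)=0 .
$$

This solution is analytic at $\xi=0$, by the implicit function theorem. Thus $M_j\le C^j(j!)^2$. This proves (2.6), and shows that it holds in a complex neighbourhood, where the $\mathcal A_j$ are holomorphic.

### C. The Lower Bound

We adapt an argument that Pérez-Marco used for Birkhoff normal forms [21]. The functions

$$
u_j(z)=\frac1j\ln\frac{|\mathcal A_j(z,0)|}{(j!)^2}
$$

are subharmonic in a bounded domain $\Omega\supset[0,z_0]$, and are bounded above there by a common constant $C$. By (2.5), $u_j(0)\to0$.

Suppose that $u_j\to-\infty$ on a subset of $(0,z_0]$ of positive capacity. This subset carries a probability measure of finite logarithmic energy. By Egorov's theorem, the convergence is uniform on a compact subset $Z$ of positive measure, which again has positive capacity.

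The harmonic measure $\omega$ of $Z$ in $\Omega\setminus Z$, seen from the origin, is then positive. The two-constants theorem [22] gives

$$
u_j(0)\le\omega\,\sup_Zu_j+(1-\omega)\,C\ \longrightarrow\ -\infty ,
$$

which is a contradiction. A countable union of sets of zero capacity has zero capacity, so we may let $z_0\to1$. This proves (2.7) for $\Delta=0$.

Now fix $z$ such that (2.7) holds at $\Delta=0$. We repeat the argument in the variable $\Delta$, along a subsequence for which $u_j(z)$ is bounded below. This completes the proof of (c).

## VI. Conclusions

We have extended the transport calculation of nonlinear shear response in $\phi^4$ theory from second order to all orders. In the dilute limit, the coefficients for axisymmetric shear follow from a finite recursion and grow like $\frac\Phi9[(j+3)!]^2$. The constant $\Phi$ measures the effect of the nonlinear gain term, since (4.2) would give $\Phi=1$ without it. Viscous heating makes the third and fourth coefficients negative, but does not change the asymptotic form.

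With Bose statistics the growth is never faster than $C^j(j!)^2$, and the power of the factorial is sharp for almost every fugacity. In all cases where (2.7) holds, both $\sum_j\mathcal A_j\xi^j$ and $\sum_j\mathcal A_j\xi^j/j!$ have zero radius of convergence.

The squared factorial has a simple heuristic interpretation, which we have not used in the proofs. A hard particle scatters at the rate $h/(\xi p)$, while the shear increases its momentum at the relative rate $h$. It escapes all further collisions with probability $e^{-1/(\xi p)}$. After weighting by $e^{-p}$, the largest contribution is $e^{-2/\sqrt\xi}$. Up to powers of $\xi$, this is the size of the smallest term in the series.

Several questions remain open. We have not shown that the exceptional sets in (c) are empty, or found the asymptotic amplitude for $z>0$. We have not treated the endpoint $z=1$ used in [2,5]. Our estimates are not uniform there, and holding $z=1$ against viscous heating requires number changing processes. Finally, our results concern the leading order Boltzmann equation, and we have not extended the diagrammatic part of [2]. It would be useful to identify the growth (2.5) directly in the ladder and extended-ladder diagrams.
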